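\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\aut{\operatorname{Aut}}
\def\gal{\operatorname{Gal}}
\def\fix{\operatorname{Fix}}
\def\alg{\operatorname{alg}}
\def\spn{\operatorname{span}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\newcommand{\dto}{\dashrightarrow}


\title{Wild automorphisms and unipotent differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bell and Moosa that, in characteristic zero, an irreducible projective variety with a wild compound fundamental isotrivial automorphism is an abelian variety.
It is shown that, after passing to an iterate and a finite cover, such an automorphism acts on rational $1$-forms by a unitriangular matrix.
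Wildness, Serre duality, and Hodge symmetry then trivialise the cotangent bundle.
Neither binding groups nor results on Kodaira dimension are used.
The argument also removes the requirement that the intermediate dynamics be given by automorphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $X$ be an irreducible projective variety over an algebraically closed field~$k$ of characteristic zero.
An automorphism $\phi$ of~$X$ is {\em wild} if the only closed subsets $Y\subseteq X$ with $\phi(Y)\subseteq Y$ are $\emptyset$ and~$X$.
Reichstein, Rogalski, and Zhang~\cite{rrz} conjectured that only abelian varieties have wild automorphisms, and verified this for curves and surfaces.
Kirson~\cite{kirson} studied the case of Kodaira dimension zero, and Oguiso and Zhang~\cite{oz} dealt with all threefolds other than Calabi--Yau ones.

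Bell and Moosa~\cite{bm} recently proved the conjecture, in every dimension, for a class of automorphisms suggested by the model theory of difference fields.
They call $(X,\phi)$ {\em compound fundamental isotrivial} if it can be brought down to a point by a finite tower of equivariant fibrations, each of whose generic fibres becomes birational to trivial dynamics over its own function field.
The precise definitions are recalled in Sections~\ref{sec:fi} and~\ref{sec:ci}.
The class contains all wild automorphisms of abelian varieties~\cite[Corollary~6.5]{bm}.
Our purpose is to give a simpler proof of their result:

\begin{theorem*}[Bell--Moosa]
Let $\phi$ be a wild automorphism of an irreducible projective variety~$X$ over~$k$.
If $(X,\phi)$ is compound fundamental isotrivial then $X$ is an abelian variety.
\end{theorem*}

The proof in~\cite{bm} is by induction on the height of the tower.
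The binding group theorem of Kamensky and Moosa~\cite{qfint}, together with a refinement of Weil regularisation for wild nonautonomous dynamics, shows that the generic fibre is an abelian variety.
The total space is then identified using the theorem of Cao and P\u{a}un~\cite{cp} on the Kodaira dimension of fibre spaces over abelian varieties, the bound on Kodaira dimension from~\cite{rrz}, and Kirson's structure theorem~\cite{kirson}.

We replace all of this by linear algebra in the module of differentials of~$k(X)$.
Differentiating the invariant functions that witness fundamental isotriviality gives a basis of invariant $1$-forms on each generic fibre (Proposition~\ref{prop:fund}).
So, up to an iterate and a finite cover, $\phi$ acts on rational $1$-forms by a unitriangular matrix (Proposition~\ref{prop:tower}).
If $\phi$ is wild, this forces the cotangent bundle of the cover to be trivial (Proposition~\ref{prop:unip}), and the covering group to consist of translations (Lemma~\ref{lem:transl}).
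The conclusion is drawn in Theorem~\ref{thm:main}.
The deepest facts used are Serre duality, Hodge symmetry, and the classical fact that a smooth projective variety with trivial cotangent bundle is abelian.
As the geometry of the intermediate varieties plays no part, we also obtain a strengthening asked for in~\cite[Remark~6.2]{bm}; see Remark~\ref{rem:rational}.

Several ingredients are known, and are reproved here for completeness.
The two lemmas of Section~\ref{sec:prelim} are of a standard kind in difference Galois theory~\cite{vdps}, and studying difference varieties through difference modules of tangent or jet spaces is an idea of Pillay and Ziegler~\cite{pz}.
Lemma~\ref{lem:transl} is essentially Kirson's~\cite[Lemma~2.8]{kirson}, and we use it as Oguiso and Zhang do in~\cite[Proposition~2.13]{oz}.
Lemma~\ref{lem:hodge} is classical, going back to work of Lichnerowicz and Matsushima~\cite{lich, mats}; its proof by duality appears, in greater generality, in~\cite[Section~4]{xu}.
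The contribution of this paper is the passage from isotriviality to unipotence, and the observation that unipotence suffices.

\bigskip
\section{Preliminaries on difference modules}
\label{sec:prelim}

\noindent
By a {\em difference field} we mean a field~$F$ of characteristic zero with an automorphism~$\sigma$.
A {\em difference module} over it is a finite-dimensional $F$-vector space~$V$ with an additive bijection, also written~$\sigma$, such that $\sigma(fv)=\sigma(f)\sigma(v)$.
Duals, exterior powers, and base extensions of difference modules are difference modules in the natural way.
Elements satisfying $\sigma(x)=x$ are called {\em fixed}.
The example to keep in mind is the module of differentials $\Omega_{F/E}$ of a finitely generated extension of difference fields, with $\sigma(f\,dg)=\sigma(f)\,d\sigma(g)$.

\begin{definition}
A difference module is {\em trivial} if it is spanned by fixed vectors.
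It is {\em unipotent} if it has a basis $e_1,\dots,e_n$ such that
$$\sigma(e_j)-e_j\in\spn(e_1,\dots,e_{j-1})\quad\text{ for all }j.$$
\end{definition}

A module filtered by submodules with trivial successive quotients is unipotent, as one sees by lifting fixed bases of the quotients.
Given a basis as in the definition, $e_1\wedge\dots\wedge e_n$ is fixed, and the dual basis in reverse order shows that the dual module is unipotent.

\begin{lemma}
\label{lem:fixed}
Every nonzero $\sigma$-stable subspace~$W$ of a unipotent module contains a nonzero fixed vector.
\end{lemma}

\begin{proof}
Take $j$ least such that $W\cap\spn(e_1,\dots,e_j)\neq0$, and take $w$ in this intersection with $e_j$-coefficient~$1$.
Then $\sigma(w)-w\in W\cap\spn(e_1,\dots,e_{j-1})=0$.
\end{proof}

Adjoining fixed elements to the base field cannot make a module trivial:

\begin{lemma}
\label{lem:descent}
Suppose $M\supseteq L$ are difference fields, with $M$ generated over~$L$ by fixed elements, and $V$ is a difference module over~$L$.
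If $M\otimes_LV$ is trivial then so is~$V$.
\end{lemma}

\begin{proof}
Let $C$ be the fixed field of~$M$, and let $R$ be the $L$-span of~$C$, a subring with fraction field~$M$.
Given a fixed vector $w\in M\otimes_LV$, consider
$$I:=\{r\in R: rw\in R\otimes_LV\}.$$
This is a nonzero $\sigma$-stable $L$-subspace of~$R$, so it has nonzero intersection with the $L$-span of some finite subset of~$C$.
That span is a trivial module over~$L$, so by Lemma~\ref{lem:fixed} there is a nonzero fixed $r\in I$.
As $r^{-1}\in C\subseteq R$, we get $w\in R\otimes_LV$.

Write $w=\sum_jc_j\otimes v_j$ with the $c_j\in C$ linearly independent over~$L$.
Then $\sigma(w)=w$ says that every~$v_j$ is fixed.
Hence $w\in M\otimes_LV_0$, where $V_0$ is the span of the fixed vectors of~$V$.
Since such~$w$ span $M\otimes_LV$, we have $V_0=V$.
\end{proof}

\bigskip
\section{Wildness}

\noindent
From now on, varieties are irreducible, and are over~$k$ unless another field is named.
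Given $\phi\in\aut(X)$, we view $k(X)$ as a difference field with $\sigma=\phi^*$.
Rational $1$-forms, rational top-degree forms, and rational vector fields on~$X$ then make up difference modules, namely $\Omega_{k(X)/k}$, its top exterior power, and its dual.
The following facts are routine; compare~\cite[Lemma~2.5]{oz}.

\begin{lemma}
\label{lem:wild}
Suppose $\phi$ is a wild automorphism of a projective variety~$X$.
\begin{itemize}
\item[(a)]
$X$ is smooth, and $\phi^m$ is wild for all $m\geq1$.
\item[(b)]
A nonzero fixed rational vector field or top-degree form on~$X$ is regular and nowhere vanishing.
\item[(c)]
Any extension of $\phi^*$ to an automorphism of a finite extension $F'$ of $k(X)$ is induced by a wild automorphism of the normalisation $X'$ of~$X$ in~$F'$.
\end{itemize}
\end{lemma}

\begin{proof}
For~(a), the singular locus is a proper closed invariant set; and if $Y$ is a proper closed $\phi^m$-invariant set then $\bigcup_{i=0}^{m-1}\phi^i(Y)$ is a proper closed $\phi$-invariant set.
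For~(b), the locus where the section is not regular is proper, closed, and invariant, hence empty, and then the same applies to its zero locus.
For~(c), $\phi$ lifts to~$X'$ by functoriality of normalisation, and the finite morphism $X'\to X$ takes proper closed invariant sets to proper closed invariant sets.
\end{proof}

The next lemma will let us descend from a finite cover.
Recall that every automorphism of the variety underlying an abelian variety is a group automorphism, its {\em linear part}, followed by a translation.

\begin{lemma}
\label{lem:transl}
Suppose $\psi$ is a wild automorphism of an abelian variety~$A$, and $G$ is a finite group of automorphisms of the variety~$A$ that is normalised by~$\psi$.
Then $G$ consists of translations.
\end{lemma}

\begin{proof}
Let $N=|G|$ and consider the closed set
$$Y:=\{x\in A: N(g(x)-x)=0\text{ for all }g\in G\}.$$
It is $\psi$-invariant, because $g\psi(x)-\psi(x)=\alpha(g'(x)-x)$, where $\alpha$ is the linear part of~$\psi$ and $g'=\psi^{-1}g\psi\in G$.
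To see that it is nonempty, choose $x\in A$ with $Nx=\sum_{h\in G}h(0)$.
If $g\in G$ has linear part~$\gamma$ then
$$Ng(x)=\gamma(Nx)+Ng(0)=\sum_{h\in G}\big(\gamma(h(0))+g(0)\big)=\sum_{h\in G}gh(0)=Nx,$$
so $x\in Y$.
By wildness, $Y=A$.
Thus, for each $g\in G$, the morphism $x\mapsto g(x)-x$ takes values in the finite set of $N$-torsion points, and is therefore constant.
\end{proof}

\bigskip
\section{Unipotence}

\noindent
In this section we prove the conjecture for automorphisms that act unipotently on rational $1$-forms.
The geometric input is the following classical fact, which involves no dynamics.

\begin{lemma}
\label{lem:hodge}
Suppose $X$ is a smooth projective variety of dimension~$n$ with a nowhere vanishing regular $n$-form~$\theta$.
For every nonzero regular vector field~$v$ on~$X$ there is a regular $1$-form~$\alpha$ with $\alpha(v)\neq0$.
\end{lemma}

\begin{proof}
The data are defined over an algebraically closed subfield of~$k$ that embeds in~$\CC$, and $H^0(X,\Omega^1_X)$ commutes with field extension.
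So we may assume $k=\CC$.
We use two standard theorems, for which see~\cite{voisin}.
By Hodge symmetry, $\beta\mapsto[\overline\beta]$ is a conjugate-linear bijection from $H^0(X,\Omega^p_X)$ to the Dolbeault group $H^p(X,\OO_X)$; it takes wedge products to cup products.
By Serre duality, and because $\Omega_X^n\cong\OO_X$, the cup product
$$H^1(X,\OO_X)\times H^{n-1}(X,\OO_X)\to H^n(X,\OO_X)$$
is a perfect pairing.
Together these show that the wedge product of regular $1$-forms with regular $(n-1)$-forms is a perfect pairing.
The contraction $\iota_v\theta$ is a nonzero regular $(n-1)$-form, so there is a regular $1$-form~$\alpha$ with $0\neq\alpha\wedge\iota_v\theta=\alpha(v)\theta$.
\end{proof}

\begin{proposition}
\label{prop:unip}
Suppose $\phi$ is a wild automorphism of a projective variety~$X$.
If $\Omega_{k(X)/k}$ is unipotent then $X$ is an abelian variety.
\end{proposition}

\begin{proof}
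Let $n=\dim X$.
By unipotence there is a nonzero fixed rational $n$-form~$\theta$.
By Lemma~\ref{lem:wild}, $X$ is smooth and $\theta$ is regular and nowhere vanishing.

Let $W$ be the space of rational vector fields that are annihilated by every regular $1$-form on~$X$.
It is a $\sigma$-stable subspace of the dual of $\Omega_{k(X)/k}$, which is unipotent.
If $W\neq0$ then Lemma~\ref{lem:fixed} gives a nonzero fixed $v\in W$.
But $v$ is regular by Lemma~\ref{lem:wild}(b), and this contradicts Lemma~\ref{lem:hodge}.

So $W=0$, which means that $\Omega_{k(X)/k}$ has a basis $\alpha_1,\dots,\alpha_n$ of regular $1$-forms.
Then $\alpha_1\wedge\dots\wedge\alpha_n$ is the product of~$\theta$ with a nonzero regular function, that is, a nonzero constant.
Hence the $\alpha_i$ trivialise $\Omega^1_X$.

It is classical that $X$ is then an abelian variety.
Indeed, in characteristic zero the Albanese map induces an isomorphism on regular $1$-forms, so here it is \'etale; and a connected finite \'etale cover of an abelian variety is an abelian variety, by the Serre--Lang theorem~\cite[Section~18]{mumford}.
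\end{proof}

\bigskip
\section{Fundamental isotriviality}
\label{sec:fi}

\noindent
Let $(K,\sigma)$ be an algebraically closed difference field.
A {\em $\sigma$-variety} over it is a variety~$Z$ over~$K$ with an isomorphism $\psi:Z\to Z^\sigma$ to its transform by~$\sigma$.
The rule $f\mapsto f^\sigma\circ\psi$ extends~$\sigma$ to the function field $L=K(Z)$.
Only this difference field will matter.

\begin{definition}
\label{def:fund}
Suppose $L$ is a difference field extension of~$K$, finitely generated as a field.
Let $M$ be the fraction field of $L\otimes_KL$, with $\sigma$ acting on both factors, and let $L_1,L_2\subseteq M$ be the two copies of~$L$.
We say that $L/K$ is {\em fundamental isotrivial} if $M$ is generated over~$L_1$ by fixed elements.
A $\sigma$-variety is {\em fundamental isotrivial} if its function field is.
\end{definition}

This is~\cite[Definition~5.1]{bm}.
There one asks that $K(a,b)=K(a,c)$, where $a,b$ are algebraically independent generic solutions of $\sigma(x)=\psi(x)$ and $c$ is a tuple of fixed elements.
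The difference fields $K(a,b)$, $K(a)$, and $K(b)$ are our $M$, $L_1$, and $L_2$.

\begin{proposition}
\label{prop:fund}
If $L/K$ is fundamental isotrivial then $\Omega_{L/K}$ is a trivial difference module.
\end{proposition}

\begin{proof}
Let $C$ be the fixed field of~$M$.
Since $M=L_1(C)$, the module
$$M\otimes_{L_2}\Omega_{L_2/K}=\Omega_{M/L_1}$$
is spanned by the fixed vectors $dc$, for $c\in C$.
The automorphism of~$M$ that interchanges the two factors commutes with~$\sigma$, and so preserves~$C$.
Hence $M=L_2(C)$ as well.
By Lemma~\ref{lem:descent}, $\Omega_{L_2/K}$ is trivial.
\end{proof}

\bigskip
\section{Compound isotriviality}
\label{sec:ci}

\noindent
It remains to put the fibres together.
The following is~\cite[Definition~6.1]{bm}, with a point appended to the tower so that the last step needs no separate mention.

\begin{definition}
\label{def:comp}
Suppose $X$ is a variety and $\phi\in\aut(X)$.
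Then $(X,\phi)$ is {\em compound fundamental isotrivial} if there are equivariant dominant rational maps
$$(X,\phi)=(X_0,\phi_0)\dto(X_1,\phi_1)\dto\cdots\dto(X_r,\phi_r),$$
with $\phi_i\in\aut(X_i)$ and $X_r$ a point, whose generic fibres are absolutely irreducible and fundamental isotrivial.
\end{definition}

Let us spell this out in terms of fields.
Set $F=k(X)$ and $\sigma=\phi^*$, and fix an algebraic closure $F^{\alg}$.
The fields $F_i=k(X_i)$ form a chain of difference subfields
$$F=F_0\supseteq F_1\supseteq\cdots\supseteq F_r=k.$$
For $i<r$, the generic fibre of $X_i\dto X_{i+1}$ is taken over $K_i:=F_{i+1}^{\alg}\subseteq F^{\alg}$, and its function field is $L_i:=K_iF_i=K_i\otimes_{F_{i+1}}F_i$.
Its $\sigma$-variety structure depends on an extension of~$\sigma$ from $F_{i+1}$ to~$K_i$, and we do not assume these choices to be compatible as $i$ varies.
So our hypothesis is that, for each $i<r$, there is an automorphism $\sigma_i$ of~$L_i$, preserving~$K_i$ and agreeing with~$\sigma$ on~$F_i$, for which $L_i/K_i$ is fundamental isotrivial.

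\begin{proposition}
\label{prop:tower}
Suppose $(X,\phi)$ is compound fundamental isotrivial.
Then $\sigma$ extends to an automorphism of a finite Galois extension $F'$ of~$F$ such that $\Omega_{F'/k}$ is unipotent with respect to $\sigma^m$, for some $m\geq1$.
\end{proposition}

\begin{proof}
Extend $\sigma$ to $F^{\alg}$ arbitrarily, and let $\Gamma=\gal(F^{\alg}/F)$.
For $i<r$, let $V_i=\Omega_{F_i/F_{i+1}}$ and $\Gamma_i=\gal(L_i/F_i)$.
By Proposition~\ref{prop:fund}, the module
$$\Omega_{L_i/K_i}=L_i\otimes_{F_i}V_i$$
has a basis fixed by~$\sigma_i$.
Let $S_i$ be the finite set of all $\Gamma_i$-conjugates of the vectors of this basis.
As $\sigma_i$ normalises~$\Gamma_i$, it permutes~$S_i$.
Now $\Gamma$ and $\sigma$ preserve~$L_i$, and their restrictions to~$L_i$ lie in $\Gamma_i$ and $\Gamma_i\sigma_i$, respectively.
So they too permute~$S_i$.

The kernel of the action of~$\Gamma$ on the disjoint union of the~$S_i$ is thus an open normal subgroup that is normalised by~$\sigma$.
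Its fixed field~$F'$ is a finite Galois extension of~$F$ with $\sigma(F')=F'$.
The coordinates of the elements of~$S_i$, in any $F_i$-basis of~$V_i$, lie in~$F'$.
Hence $S_i$ is a spanning set of $F'\otimes_{F_i}V_i$.
Choose $m\geq1$ such that $\sigma^m$ fixes every~$S_i$ pointwise.
Then each $F'\otimes_{F_i}V_i$ is trivial with respect to~$\sigma^m$.

Finally, as we are in characteristic zero, $\Omega_{F'/k}=F'\otimes_F\Omega_{F/k}$ is filtered by the submodules $F'\otimes_{F_i}\Omega_{F_i/k}$, with successive quotients $F'\otimes_{F_i}V_i$.
It is therefore unipotent with respect to~$\sigma^m$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $k$ be algebraically closed of characteristic zero, and let $\phi$ be a wild automorphism of an irreducible projective variety~$X$ over~$k$.
If $(X,\phi)$ is compound fundamental isotrivial then $X$ is an abelian variety.
\end{theorem}

\begin{proof}
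Take $F'$ and~$m$ from Proposition~\ref{prop:tower}, and let $A$ be the normalisation of~$X$ in~$F'$, a projective variety.
By Lemma~\ref{lem:wild}(a) and~(c), $\sigma^m$ is induced by a wild automorphism $\psi$ of~$A$.
By Proposition~\ref{prop:unip}, $A$ is an abelian variety.
The group $G=\gal(F'/F)$ acts on~$A$ and is normalised by~$\psi$, so it acts by translations, by Lemma~\ref{lem:transl}.
Since $X$ is smooth, and in particular normal, $X=A/G$.
So $X$ is an abelian variety.
\end{proof}

\begin{remark}
\label{rem:rational}
The theorem remains true if, in Definition~\ref{def:comp}, the $\phi_i$ with $i\geq1$ are only dominant rational self-maps.
In that case we are given $\sigma(F_i)\subseteq F_i$.
Absolute irreducibility of the generic fibres makes $F_i$, and hence $\sigma(F_i)$, relatively algebraically closed in~$F$.
These two fields have the same transcendence degree over~$k$, so they are equal.
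We thus have a chain of difference fields as before, and the proof used nothing else about the $(X_i,\phi_i)$.
\end{remark}

Proposition~\ref{prop:unip} has a converse.
The linear part of a wild automorphism of an abelian variety is unipotent~\cite[Theorem~7.2]{rrz}, so a suitable basis of translation-invariant $1$-forms witnesses the unipotence of the module of differentials.
The wild automorphism conjecture is therefore equivalent to the assertion that {\em $\Omega_{k(X)/k}$ is unipotent for every wild automorphism of a projective variety~$X$}.

\end{document}
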